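\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\D}{\mathsf D}
\newcommand{\Dqc}{\mathsf D_{\mathrm{qc}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tX}{\tilde X}
\newcommand{\tU}{\tilde U}
\newcommand{\PP}{\mathbb P}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\RR}{\mathrm R}
\newcommand{\Lot}{\otimes^{\mathrm L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
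\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Derived symmetries: existence and obstructions]{Derived symmetries for crepant contractions:\\ existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan showed that a crepant contraction to a hypersurface in a smooth scheme~$S$ gives a spherical functor from the derived category of~$S$, provided that the contraction is a blowup with smooth centre. I classify the proper morphisms whose pullback is spherical, and so replace the blowup hypothesis by a necessary and sufficient one, which every crepant resolution satisfies. After normalization the resulting symmetry is independent of~$S$, and it exists over any base with hypersurface singularities, even when there is no ambient space. Over other bases there may be no symmetry: I give a crepant contraction of canonical Gorenstein 3-folds whose source has only standard ones.
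\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection*{Background}
Automorphisms, line bundles and shifts act on the derived category of any variety. By Bondal and Orlov~\cite{BO}, a smooth projective variety has no further derived symmetries if its canonical bundle is ample or antiample. A crepant contraction $f\colon\tX\to X$ makes the canonical bundle of $\tX$ trivial along the fibres, and one then expects a further symmetry attached to~$f$. The model is the twist of Seidel and Thomas~\cite{ST} around a $-2$-curve.

\subsection*{Existing work}
Donovan and Wemyss attached a noncommutative twist to a 3-fold flopping curve~\cite{DW1}, and Bodzenta and Bondal studied flops of curves in any dimension~\cite{BB}. For larger fibres, Donovan and Wemyss~\cite{DW2} treat bases with hypersurface singularities. They assume a relative tilting bundle, and conditions on a sheaf of contraction algebras which are automatic if $f$ is an isomorphism outside codimension~$3$. Godinho~\cite{God} extends this to other bases, keeping the tilting bundle and a relative sphericity condition. Zhang~\cite{Zha} gives criteria for twists by truncations of derived contraction algebras, and verifies them in particular for noncommutative crepant resolutions of complete local hypersurfaces.

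The closest work to this paper is Donovan's~\cite{Don}, which needs no tilting bundle. Let $X$ be a hypersurface in a smooth $S$, and let $g\colon\tX\to S$ be the composition. The main theorem there is that $g^*$ is spherical if $f$ is a crepant birational contraction \emph{which is the blowup of a smooth subscheme}. That paper asks whether the blowup hypothesis can be relaxed, whether the twist is canonically attached to $f$, and whether the construction can recover the noncommutative twist. It also records a question of Shinder: which morphisms have spherical pullback?

\subsection*{This paper}
I answer these four questions. I remove the blowup hypothesis, and then the ambient space. Finally I show that the remaining hypothesis, that $X$ has hypersurface singularities, cannot be dropped.

\subsection{Setting}
A \emph{contraction} is a proper morphism $f\colon\tX\to X$ with $\RR^0f_*\cO_{\tX}=\cO_X$. It need not be projective or birational. Call it
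\begin{itemize}
\item \emph{acyclic} if $\RR^jf_*\cO_{\tX}=0$ for all $j>0$;
\item \emph{crepant} if $f^!\cO_X\cong\cO_{\tX}$.
\end{itemize}
For $X$ Gorenstein of pure dimension $d$, crepancy means that $\tX$ is Gorenstein of pure dimension $d$ with $\omega_{\tX}\cong f^*\omega_X$. A \emph{hypersurface} is an effective Cartier divisor in a smooth scheme. We say that $X$ has \emph{hypersurface singularities} if it is covered by open subsets which are hypersurfaces.

\subsection{Pullback from an ambient space}
The exact range of validity of Donovan's theorem is as follows.

\begin{keythm}\label{thm.A}
Let $f\colon\tX\to X$ be a contraction, let $X$ be a hypersurface in a smooth scheme $S$, and let $g\colon \tX\to S$ be the composition. Then
\[ g^*\colon\D(S)\to\D(\tX) \]
is spherical if and only if $f$ is crepant and acyclic.
\end{keythm}

A crepant birational contraction is acyclic whenever $\tX$ has rational singularities (Corollary~\ref{cor.rational}). So the theorem covers every crepant resolution of a hypersurface, and every normal crepant partial resolution of a canonical one. Acyclicity is not automatic in general. Proposition~\ref{prop.hexagon} gives a surface satisfying all the standing assumptions of~\cite{Don} except the blowup hypothesis, for which $g^*$ is not spherical.

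Theorem~\ref{thm.A} is a case of the following answer to Shinder's question. Its standing hypotheses on $\psi$ serve to make $\psi_*$ and $\psi^*$ preserve bounded coherent complexes.

\begin{keythm}\label{thm.B}
Let $\psi\colon Z\to S$ be proper of finite Tor-dimension, with $S$ connected and possibly singular. Then $\psi^*\colon\D(S)\to\D(Z)$ is spherical if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi$ is a crepant acyclic contraction followed by the inclusion of an effective Cartier divisor.
\item $\psi$ is a crepant acyclic contraction followed by a finite flat morphism of degree~$2$.
\item $\psi$ is a contraction with exactly one nonzero higher direct image $\cL=\RR^r\psi_*\cO_Z$, this sheaf is invertible, and $\psi^!\cO_S\cong\psi^*\cL^\vee[r]$.
\end{enumerate}
\end{keythm}

Divisors and double covers themselves are well known to give spherical functors~\cite{Add,Kuz}, and the Calabi--Yau fibrations in (c) are close to the spherical fibrations of~\cite{AL2}. The proof does not use the semiorthogonal decompositions of~\cite{Don}. The cotwist of $\psi^*$ is a tensor product functor, and Grothendieck duality supplies the left adjoint, so the criterion of Anno and Logvinenko~\cite{AL1} can be checked directly.

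\subsection{Canonicity}
In the situation of Theorem~\ref{thm.A}, let $\sT_{g^*}$ be the twist and $\cN$ the normal bundle of $X$ in $S$. Donovan defines the \emph{hypersurface twist}
\begin{equation}\label{eq.hyper}
\sT_{g^*}(-)\otimes f^*\cN[-2].
\end{equation}
I show that it depends only on $f$, and that it exists without $S$.

Let $X$ have hypersurface singularities, and take $x\in X$ with $d=\dim\cO_{X,x}$. Write $\cK_x\in\D(X)$ for the Koszul complex on $d+1$ generators of the maximal ideal at $x$. Two such systems of generators differ by an invertible matrix, so $\cK_x$ is well defined up to isomorphism. For $p\in f^{-1}(x)$ there is a nonzero morphism $f^*\cK_x\to\cO_p$, unique up to scale.

\begin{keythm}\label{thm.C}
Let $f\colon\tX\to X$ be a crepant acyclic contraction, where $\tX$ is reduced and $X$ has hypersurface singularities. Up to isomorphism there is a unique derived symmetry $\sH_f$ of $\tX$ such that
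\begin{equation}\label{eq.char}
\sH_f(\cO_{\tX})\cong\cO_{\tX},\qquad
\sH_f(\cO_p)\cong\Cone\big(f^*\cK_{f(p)}\to\cO_p\big)[-2]\quad\text{for all }p\in\tX.
\end{equation}
It has the following properties.
\begin{enumerate}
\item Over any open subset of $X$, and for any embedding of that subset as a hypersurface, $\sH_f$ restricts to the twist~\eqref{eq.hyper}.
\item $\sH_ff^*\cong f^*$. If $K\in\Dqc(\tX)$ and $f_*K=0$, then $\sH_fK\cong K[-2]$ locally over $X$.
\item Unless $f$ is an isomorphism, no nonzero power of $\sH_f$ is standard.
\end{enumerate}
\end{keythm}

For the twist \eqref{eq.hyper}, a version of (2) appears in~\cite[Section~6]{Don}. Example~\ref{eg.noambient} is a projective 3-fold to which Theorem~\ref{thm.C} applies, although it is not a hypersurface in any smooth scheme.

The twist has simple descriptions when the exceptional locus is small. Write $W=\tX\times_X\tX$ for the ordinary fibre product and $\Delta\subset W$ for the diagonal.

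\begin{keythm}\label{thm.D}
In the setting of Theorem~\ref{thm.C}, let $X$ have pure dimension $d$.
\begin{enumerate}
\item If $\dim(W\setminus\Delta)<d$, then $\sH_f^{-1}$ has kernel $\cO_W$.
\item Let $X$ be a principal divisor in a smooth affine scheme, and let $f$ be an isomorphism outside a closed subset of $X$ of codimension at least $3$. Let $\cV=\cO_{\tX}\oplus\cV'$ be a tilting bundle, $\Lambda=\End\cV$, and $e\in\Lambda$ the idempotent of $\cO_{\tX}$. Then $\RHom(\cV,-)$ identifies $\sH_f$ with $\RHom_\Lambda(\Lambda e\Lambda,-)$.
\end{enumerate}
\end{keythm}

The functor in (2) is the noncommutative twist of~\cite{DW1,DW2}. Both parts apply, locally in the case of (2), to every flopping contraction of a Gorenstein terminal 3-fold.

\subsection{Beyond hypersurfaces}
Among resolutions, the behaviour in Theorem~\ref{thm.C}(2) detects both crepancy and hypersurface singularities.

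\begin{keythm}\label{thm.E}
Let $f\colon\tX\to X$ be a resolution of a variety with rational singularities. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has hypersurface singularities and $f$ is crepant.
\item There are a derived symmetry $\Phi$ of $\tX$ and an integer $m\ne0$ such that, for all $x\in X$, we have $\Phi f^*\cO_x\cong f^*\cO_x$, and $\Phi K\cong K[-m]$ for every $K\in\Dqc(\tX)$ supported on $f^{-1}(x)$ with $f_*K=0$.
\end{enumerate}
\end{keythm}

One might still hope that every crepant acyclic contraction gives a nonstandard symmetry of some other kind. This is false.

\begin{keythm}\label{thm.F}
There are projective birational crepant acyclic contractions $f\colon\tX\to X$ of canonical Gorenstein varieties, contracting a single $\PP^1$, such that every derived symmetry of $\tX$ is standard. One may take $\tX$ to be
\begin{enumerate}
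\item a toric 3-fold whose only singularities are a curve of transversal $A_1$ points; or
\item terminal and locally factorial, of any dimension at least $5$.
\end{enumerate}
\end{keythm}

In (1), $X$ is the anticanonical affine cone over $\PP^1\times\PP^1$. Dimension $3$ is the lowest possible, because canonical surface singularities are hypersurface singularities. The proof shows that the singularities of $\tX$ along the contracted curve prevent a symmetry from spreading a skyscraper sheaf along that curve.

\subsection{Further questions}
The varieties $\tX$ in Theorem~\ref{thm.F} are singular, and the proof depends on this. I do not know whether every nontrivial crepant \emph{resolution} has a nonstandard symmetry. Theorem~\ref{thm.E} only says that, away from hypersurfaces, such a symmetry cannot behave like $\sH_f$. I also do not know whether $X$ in Theorem~\ref{thm.F} can be a complete intersection.

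\subsection*{Conventions}
Schemes are separated and of finite type over an algebraically closed field $k$ of characteristic~$0$. Points are closed. We write $\D(Z)$ for the bounded coherent derived category and $\Dqc(Z)$ for the unbounded quasicoherent one. Functors between these are derived.

A \emph{derived symmetry} of $Z$ is a Fourier--Mukai autoequivalence of $\Dqc(Z)$ which restricts to an autoequivalence of $\D(Z)$. It is \emph{standard} if it is composed of an automorphism of $Z$, tensoring by a line bundle, and a shift.

\section{Preliminaries}

\subsection{Spherical functors}
By To\"en~\cite[Theorem~8.9]{Toe}, Fourier--Mukai functors are the same as dg functors between the categories $\Dqc$ which preserve coproducts. In particular the inverse of a derived symmetry has a kernel. Adjunctions, cones and isomorphisms of functors are understood in the enhanced sense.

For a functor $\sF$ with adjoints $\sL\dashv\sF\dashv\sR$, the twist $\sT$, cotwist $\sC$ and dual twist $\sT'$ are defined by triangles
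\[
\sF\sR\to\id\to\sT,\qquad \sC\to\id\to\sR\sF,\qquad \sT'\to\id\to\sF\sL .
\]
The functor is \emph{spherical} if $\sT$ and $\sC$ are equivalences. The triangle identities give $\sT\sF\cong\sF\sC[2]$. Let $\alpha$ be the composition
\[ \alpha\colon\sR\to\sR\sF\sL\to\sC\sL[1]. \]

\begin{thm}[{\cite[Theorem~5.1]{AL1}}]\label{thm.AL}
Suppose that $\sC$ is an equivalence. Then $\sT$ is an equivalence if and only if $\alpha$ is an isomorphism, and in that case $\sT^{-1}\cong\sT'$.
\end{thm}

In many settings an abstract isomorphism $\sR\cong\sC\sL[1]$ is known to suffice, see~\cite{Add,Mea,Zha}. I will check $\alpha$ itself.

\subsection{Duality}
Let $\psi\colon Z\to S$ be proper of finite Tor-dimension. Then $\psi_*$ preserves perfect complexes, the complex $\omega_\psi=\psi^!\cO_S$ lies in $\D(Z)$, and $\psi_*$ has right adjoint $\psi^!\cong\psi^*(-)\otimes\omega_\psi$. This adjunction is compatible with restriction to open subsets of $S$. See~\cite[Chapter~4]{Lip}.

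\subsection{Rigidity}
The following is a form of a familiar fact, compare~\cite[Corollary~5.23]{Huy}. I include a proof since our schemes need not be smooth or proper.

\begin{lem}\label{lem.rigid}
Let $Z$ be reduced, and let $\Phi$ be a derived symmetry with $\Phi\cO_p\cong\cO_p$ for all $p\in Z$. Then the kernel of $\Phi$ is a line bundle on the diagonal.
\end{lem}

\begin{proof}
If $E$ is perfect, then so is $\Phi E$, and $\RHom(\Phi E,\cO_p)\cong\RHom(E,\cO_p)$. Hence $\Phi$ and $\Phi^{-1}$ preserve the supports of perfect complexes, and $\cL=\Phi\cO_Z$ is a line bundle.

Let $j\colon U\to Z$ be an affine open subset. The complexes supported on $Z\setminus U$ are generated by the perfect ones~\cite[Theorem~6.8]{Rou}, and their right orthogonal is $j_*\Dqc(U)$. So $\Phi$ preserves both subcategories. Applying it to the localization triangle of $\cO_Z$ gives $\Phi(j_*\cO_U)\cong j_*j^*\cL$.

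Thus the restriction of the kernel to $U\times Z$ pushes forward to the sheaf $j_*j^*\cL$ under the affine projection to $Z$. It is therefore this sheaf, with an action of $\cO(U)$ given by a $k$-algebra map $\cO(U)\to\End(j_*j^*\cL)=\cO(U)$. In other words it is a line bundle on the graph of a morphism $U\to U$. This morphism fixes every point, because $\Phi\cO_p\cong\cO_p$. As $U$ is reduced, it is the identity.
\end{proof}

\section{Spherical pullbacks}

In this section I prove Theorems~\ref{thm.A} and~\ref{thm.B}. Let $\psi\colon Z\to S$ be as in Theorem~\ref{thm.B}. Put $\cA=\psi_*\cO_Z$, and define a perfect complex $Q$ by the triangle
\[ \cO_S\to\cA\xrightarrow{\ q\ }Q. \]
By the projection formula, the cotwist of $\psi^*$ satisfies $\sC[1]\cong Q\otimes-$.

\begin{lem}\label{lem.cases}
We have $Q\cong\cL[-r]$ for a line bundle $\cL$ and an integer $r$ exactly in the following cases.
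\begin{enumerate}[label=\textup{(\alph*)}]
\item $r=-1$, and $\cA=\cO_X$ for an effective Cartier divisor $X\subset S$. Here $\cL=\cO_S(-X)$.
\item $r=0$, and $X=\Spec_S\cA$ is finite flat of degree $2$ over $S$, with $\cA$ a sheaf.
\item $r\ge1$, and the nonzero cohomology sheaves of $\cA$ are $\cO_S$ in degree $0$ and $\cL$ in degree~$r$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $q$ freely generates the $\cA$-module $\RR\mathcal Hom_S(\cA,Q)$. Hence $i^!\cO_S\cong i^*Q^{-1}$ for the morphism $i\colon X\to S$.
\end{lem}

\begin{proof}
Since $\cA$ has no cohomology in negative degrees, the long exact sequence excludes $r\le-2$. For $r=-1$ it gives a short exact sequence $0\to\cL\to\cO_S\to\cA\to0$, and for $r=0$ it gives $0\to\cO_S\to\cA\to\cL\to0$. For $r\ge1$ it gives (c). The converses are clear.

In (a), $q$ is the class of the ideal sequence, which generates $\mathcal Ext^1(\cO_X,\cO_S(-X))\cong\cO_X$. In (b), locally $\cA$ has a basis $1,z$, and $q$ takes the coefficient of $z$. The pairing $(u,v)\mapsto q(uv)$ then has matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is perfect.
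\end{proof}

\begin{prop}\label{prop.criterion}
The functor $\psi^*\colon\D(S)\to\D(Z)$ is spherical if and only if $Q$ is a shift of a line bundle and $\omega_\psi\cong\psi^*Q^{-1}$. In that case its left adjoint is $Q^{-1}\otimes\psi_*(-)$, and its twist is a derived symmetry of $Z$.
\end{prop}

\begin{proof}
Suppose that $\psi^*$ is spherical, with left adjoint $\sL$. For $s\in S$ the object $Q\otimes\cO_s$ is a sum of shifts of $\cO_s$, and it is indecomposable because $\sC$ is an equivalence. So the perfect complex $Q$ has one-dimensional fibres. As $S$ is connected, $Q$ is a shift of a line bundle. Theorem~\ref{thm.AL} gives $\psi_*\cong Q\otimes\sL$. Therefore
\[
\Hom(E,\omega_\psi)\cong\Hom(\psi_*E,\cO_S)\cong\Hom(\sL E,Q^{-1})\cong\Hom(E,\psi^*Q^{-1})
\]
naturally in $E\in\D(Z)$, and $\omega_\psi\cong\psi^*Q^{-1}$.

Conversely, assume the two conditions and work with $\Dqc$. The cotwist is an equivalence. We have $\psi^*\cong\psi^!(-\otimes Q)$, so $\psi^*$ has left adjoint $\sL=Q^{-1}\otimes\psi_*(-)$. Thus $\sC\sL[1]=\psi_*$, and $\alpha$ is an endomorphism of $\psi_*$. To show that it is invertible we may assume that $S$ is affine.

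By the Yoneda lemma, $\alpha$ acts on the functor $H^0(Z,-)=\Hom(\cO_Z,-)$ as multiplication by some $a\in H^0(Z,\cO_Z)$. Since $\alpha$ commutes with shifts, it acts by $a$ on each $H^j(Z,E)=H^j(S,\psi_*E)$. So it is enough to prove that $a$ is a unit.

Let $\epsilon\colon\sL\psi^*\to\id$ be the counit, and let $t\colon\cA\to Q$ be $\sC[1]$ applied to $\epsilon_{\cO_S}$. Naturality of $\psi_*\psi^*\to\sC[1]$ and the triangle identity for $\sL\dashv\psi^*$ give
\[ t\circ\alpha_{\cO_Z}=q. \]
In cases (a) and (b) of Lemma~\ref{lem.cases}, $\cA$ is a sheaf and this reads $q=a\cdot t$. As $q$ is a free generator, $a$ is a unit. In case (c) we have $a\in H^0(S,\cO_S)$, and $a\cdot H^r(t)=H^r(q)$ is an isomorphism of line bundles. Again $a$ is a unit.

By Theorem~\ref{thm.AL}, $\sT$ is an autoequivalence of $\Dqc(Z)$ with inverse $\sT'$. The functors $\sL$, $\psi^*$ and $\psi_*$ preserve bounded coherent complexes, hence so do $\sT$ and $\sT'$.
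\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Combine Proposition~\ref{prop.criterion} with Lemma~\ref{lem.cases}. Case (c) is immediate. Cases (a) and (b) of the lemma say exactly that $\psi=if$, with $i$ of the stated type and $f$ an acyclic contraction. Then
\[ \omega_\psi\cong f^!i^!\cO_S\cong f^!\cO_X\otimes\psi^*Q^{-1}, \]
so the remaining condition is that $f$ is crepant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
We may assume $S$ connected. As $S$ is smooth, $g$ has finite Tor-dimension. Since $\RR^0g_*\cO_{\tX}=\cO_X$, only case (a) of Theorem~\ref{thm.B} can occur, and the divisor there must be $X$.
\end{proof}

\begin{cor}\label{cor.rational}
If $X$ is Gorenstein, $f\colon\tX\to X$ is a crepant birational contraction, and $\tX$ has rational singularities, then $f$ is acyclic. In particular $g^*$ is spherical if $X$ is a hypersurface.
\end{cor}

\begin{proof}
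For a resolution $\mu\colon Y\to\tX$ we have $\mu_*\omega_Y\cong\omega_{\tX}\cong f^*\omega_X$. By Grauert--Riemenschneider vanishing, $f_*f^*\omega_X\cong(f\mu)_*\omega_Y$ is a sheaf. Now use the projection formula.
\end{proof}

The next example is built by gluing opposite sides of a hexagon, as in degenerations of abelian surfaces.

\begin{prop}\label{prop.hexagon}
Let $X=\{xyz+x^5+y^5+z^5=0\}\subset\mathbb A^3$. There is a projective birational crepant contraction $f\colon\tX\to X$, with $\tX$ an integral normal crossing surface, such that $\RR^1f_*\cO_{\tX}\neq0$. Hence $g^*$ is not spherical.
\end{prop}

\begin{proof}
The surface $X$ is normal and smooth away from the origin. Blowing up the origin gives a triangle of lines with discrepancy $-1$. The three corners are $A_1$ points, with local equation $uv+z^2(1+u^5+v^5)=0$, and there are no other singularities. Resolving them gives $Y\to X$, whose exceptional divisor is a cycle $E=\sum_{i\in\mathbb Z/6}E_i$ of smooth rational curves, with $\omega_Y(E)$ trivial.

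The intersection matrix of $E$ is nondegenerate, so some line bundle $\cL$ on $Y$ has the same degree $m>0$ on every $E_i$. It is ample. Choose points $a_i\in E_i$, smooth on $E$, with $\cL|_E\cong\cO_E(m\sum a_i)$. This is possible because moving $a_0$ sweeps out the divisible group $\Pic^0E\cong k^*$. Let $t_i$ be the coordinate on $E_i$ with values $0,1,\infty$ at $E_{i-1}\cap E_i$, $a_i$, $E_i\cap E_{i+1}$ respectively.

Identify $E_i$ with $E_{i+3}$ by $t_{i+3}=t_i^{-1}$. This defines a finite map $E\to D$, where $D$ consists of three copies of $\PP^1$ through two common points, with independent tangent directions at both. The even corners of $E$ map to one of these points and the odd corners to the other. Note that $h^1(\cO_D)=2$.

Let $\tX$ be the pushout of $Y\leftarrow E\to D$. By~\cite[Th\'eor\`eme~5.4]{Fer} it is a scheme containing $D$, and $Y\to\tX$ is finite and is an isomorphism away from $D$. The map $Y\to X$ descends to a proper birational $f\colon\tX\to X$. This is a contraction because $\tX$ is integral and $X$ is normal. Since $a_i$ is identified with $a_{i+3}$, the bundle $\cL|_E$ is pulled back from $D$. So $\cL$ descends to $\tX$ by~\cite[Th\'eor\`eme~2.2]{Fer}, and $f$ is projective.

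At a smooth point of $D$, two smooth branches of $\tX$ are glued along a curve. At each singular point of $D$, three smooth branches are glued cyclically along their coordinate axes. So $\tX$ has normal crossings. Sections of $\omega_{\tX}$ are therefore sections of $\omega_Y(E)$ with opposite residues on identified curves. The residue of a generator of $\omega_Y(E)$ generates $\omega_E$, so it is $c\,dt_i/t_i$ on $E_i$ with $c$ independent of $i$. As $dt_{i+3}/t_{i+3}=-dt_i/t_i$, the generator descends to a generator of $\omega_{\tX}$. Hence $f$ is crepant.

Finally the fibres of $f$ have dimension at most one, so $H^1(\tX,\cO_{\tX})$ surjects onto $H^1(D,\cO_D)\ne0$. The last claim follows from Theorem~\ref{thm.A}.
\end{proof}

\section{The canonical twist}

Take $f$ as in Theorem~\ref{thm.C}. For $U\subset X$ open, write $\tU=f^{-1}(U)$. Call $U$ a \emph{chart} if it is a principal divisor in a smooth affine scheme. Finitely many charts cover $X$.

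Say that a kernel $\cP\in\D(\tX\times\tX)$ is \emph{over $X$} if its cohomology is supported set-theoretically on $W$, and write $\cP_U$ for its restriction to $\tU\times\tU$. We have
\[ W\cap(\tU\times\tX)=W\cap(\tX\times\tU)\subset\tU\times\tU. \]
So, for kernels over $X$, restriction to $U$ commutes with convolution and with the action on objects.

\begin{lem}\label{lem.unique}
Two derived symmetries satisfying \eqref{eq.char} have isomorphic kernels.
\end{lem}

\begin{proof}
If $\sH$ and $\sH'$ both do, then $\sH^{-1}\sH'$ fixes $\cO_{\tX}$ and every $\cO_p$. By Lemma~\ref{lem.rigid} its kernel is $\cO_\Delta$.
\end{proof}

\begin{lem}\label{lem.embedded}
Let $i\colon X\to S$ embed $X$ as a hypersurface, and let $\sH$ be the functor \eqref{eq.hyper}. Then $\sH$ is a derived symmetry satisfying \eqref{eq.char}, the kernels of $\sH^{\pm1}$ are over $X$, and $\sH f^*\cong f^*$. If $X$ is a principal divisor, there is a triangle of Fourier--Mukai functors
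\begin{equation}\label{eq.inverse}
\id[1]\to g^*g_*\to\sH^{-1}.
\end{equation}
\end{lem}

\begin{proof}
We use Proposition~\ref{prop.criterion} with $Q=\cO_S(-X)[1]$. It shows that $\sH$ is a derived symmetry. The kernel of $g^*g_*$ is
\[ \cW=(g\times g)^*\cO_{\Delta_S}, \]
a perfect complex supported on $W$. The kernel of $g^*\sL$ differs from it by a line bundle and a shift. So the kernels of $\sT$ and $\sT'$ are over $X$. If $X$ is principal then $\sL=g_*[-1]$ and $\sH^{-1}=\sT'[2]$, which gives \eqref{eq.inverse}.

From $\sT g^*\cong g^*\sC[2]$ we get $\sH g^*\cong g^*$. Thus the kernel of $\sH f^*$, pushed forward along the closed embedding $X\times\tX\to S\times\tX$, is the structure sheaf of the graph of $g$. It is therefore the structure sheaf of the graph of $f$. So $\sH f^*\cong f^*$, and in particular $\sH$ fixes $\cO_{\tX}$.

For $x=f(p)$, resolving $\cO_x$ on $S$ by a Koszul complex gives $g^*g_*\cO_p\cong f^*\cK_x$. The counit to $\cO_p$ is nonzero, and $f^*\cN$ is trivial near $f^{-1}(x)$. This proves \eqref{eq.char}.
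\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Uniqueness is Lemma~\ref{lem.unique}. Call an open set $U\subset X$ \emph{good} if $\tU$ has a derived symmetry satisfying \eqref{eq.char} whose kernel and inverse kernel are over $U$. Charts are good by Lemma~\ref{lem.embedded}, and open subsets of good sets are good. For existence it therefore suffices to show that $X$ is good when $X=U\cup V$ with $U$ and $V$ good.

By Lemma~\ref{lem.unique} the kernels for $U$ and $V$ are isomorphic over $U\cap V$. Choose any isomorphism. On a union of two open sets this is enough to glue complexes~\cite[Tag~08DG]{Sta}, so we obtain a complex on $(\tU\times\tU)\cup(\tilde V\times\tilde V)$. It is supported on $W$, which is closed in $\tX\times\tX$, so it extends by zero to a kernel $\cP$ over $X$. Glue the inverse kernels in the same way to obtain $\cP'$.

The two convolutions of $\cP$ and $\cP'$ restrict to $\cO_\Delta$ over both $U$ and $V$. So they are line bundles on $\Delta$. It follows that $\cP$ defines an autoequivalence $\Phi$ of $\Dqc(\tX)$, whose inverse kernel is $\cP'$ up to a line bundle. Both $\Phi$ and $\Phi^{-1}$ preserve $\D(\tX)$, since this can be checked over $U$ and $V$. The object $\mathcal M=\Phi\cO_{\tX}$ is a line bundle which is trivial on $\tU$ and on $\tilde V$. Then $\sH_f=\Phi(-)\otimes\mathcal M^\vee$ satisfies \eqref{eq.char}, so $X$ is good.

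\smallskip\noindent(1) The restriction of $\sH_f$ over an open set satisfies \eqref{eq.char}. Apply Lemmas~\ref{lem.unique} and~\ref{lem.embedded}.

\smallskip\noindent(2) By (1) and Lemma~\ref{lem.embedded}, the kernel of $\sH_ff^*$ is a line bundle on the graph of $f$. Evaluating on $\cO_X$ shows that this line bundle is trivial. If $f_*K=0$, then over a chart we have $g_*K=0$, so $\sT_{g^*}K\cong K$ and $\sH_fK\cong K[-2]$.

\smallskip\noindent(3) A finite contraction is an isomorphism, so some fibre $f^{-1}(x)$ has positive dimension. For $p$ in this fibre, define $K_p$ by the triangle
\begin{equation}\label{eq.Kp}
f^*\cO_x\to\cO_p\to K_p,
\end{equation}
where the first map is the counit. Then $K_p$ is nonzero, bounded above, and supported on the fibre. Since $f$ is acyclic, $f_*K_p=0$. By (2) we get $\sH_f^nK_p\cong K_p[-2n]$ for all $n\in\mathbb Z$. If $\sH_f^n$ is standard, then it is induced by an automorphism, because it fixes $\cO_{\tX}$. It then preserves the top cohomological degree of $K_p$, so $n=0$.
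\end{proof}

\begin{eg}\label{eg.noambient}
Let $Y\subset\PP^4$ be the Fermat cubic, and let $X$ be its quotient by the involution which swaps two disjoint pairs of coordinates. The fixed locus is the disjoint union of a line and a smooth plane cubic. So $X$ has transversal $A_1$ singularities along two curves, and blowing them up gives a crepant resolution. Theorem~\ref{thm.C} applies.

Suppose that $X$ were a hypersurface with normal bundle $\cN$. Let $B$ be one of the fixed curves, with normal bundle $\nu$ in $Y$. The normal cone of $B$ in $X$ is $\nu/{\pm1}$, which is cut out of $\operatorname{Sym}^2\nu$ by the discriminant. Comparing this with the leading term of the equation of $X$ gives $\cN|_B\cong(\det\nu)^{\otimes2}$. By adjunction this has degree $0$ on the line and $12$ on the cubic curve. But $\cN$ pulls back to some $\cO_Y(m)$, which has degrees $m$ and $3m$. So $X$ is not a hypersurface in any smooth scheme.
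\end{eg}

\section{Descriptions of the twist}

Both parts of Theorem~\ref{thm.D} come from the triangle \eqref{eq.inverse}. For flops of curves, a closely related triangle is in~\cite[Section~4.5]{BB}. Note that $\sH_f$ is the identity over any open set where $f$ is an isomorphism, by Theorem~\ref{thm.C}(2).

\begin{proof}[Proof of Theorem~\ref{thm.D}(1)]
Let $\operatorname{Ex}\subset\tX$ be the union of the fibres of positive dimension. Away from it $f$ is an isomorphism. The projection $W\setminus\Delta\to\operatorname{Ex}$ is surjective with fibres of positive dimension, so $\dim\operatorname{Ex}\le d-2$. Hence the ideal $\mathcal I$ of $\Delta$ in $W$ has support of dimension less than $d$.

First let $X$ be a chart. Then the kernel $\cP'$ of $\sH_f^{-1}$ lies in a triangle
\[ \cO_\Delta[1]\to\cW\to\cP'. \]
Locally $\cW$ is the Koszul complex on $d+1$ equations for $W$ in $\tX\times\tX$. This product is Gorenstein of dimension $2d$, and $\dim W=d$. By depth sensitivity~\cite[Theorem~1.6.16]{BH}, $\cW$ has cohomology only in degrees $-1$ and $0$. We have $\mathcal H^0(\cW)=\cO_W$, and locally
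\[
\mathcal H^{-1}(\cW)\cong\mathcal Ext^d(\cO_W,\cO_{\tX\times\tX})\cong\mathcal Ext^d(\cO_\Delta,\cO_{\tX\times\tX}).
\]
The second isomorphism holds because $\mathcal Ext^j(\mathcal I,\cO_{\tX\times\tX})=0$ for $j\le d$. Since $\tX$ is Gorenstein, $\mathcal H^{-1}(\cW)$ is a line bundle on $\Delta$.

Away from $\operatorname{Ex}$ the kernel $\cP'$ is a sheaf, so the map of line bundles $\cO_\Delta\to\mathcal H^{-1}(\cW)$ is an isomorphism there. As $\operatorname{Ex}$ has codimension at least $2$, it is an isomorphism everywhere. Thus $\cP'\cong\cO_W$.

In general, it follows that $\cP'$ is a line bundle on $W$ which is trivial over each chart. Its pushforward under the second projection is $\sH_f^{-1}\cO_{\tX}\cong\cO_{\tX}$. Let $s$ be the section of $\cP'$ corresponding to $1$. Over a chart, a trivializing section of $\cP'$ is a multiple of $s$. So $s$ vanishes nowhere.
\end{proof}

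\begin{proof}[Proof of Theorem~\ref{thm.D}(2)]
Write $X=\Spec R$ and $S=\Spec A$. Let $\Sigma\subset X$ be closed of codimension at least $3$, with $f$ an isomorphism outside it. Put $M=\Gamma(\cV)=\Lambda e$ and $M'=\Gamma(\cV^\vee)=e\Lambda$. The bundles $\cV$, $\cV^\vee$ and $\cV\otimes\cV^\vee$ have no higher cohomology. By duality and crepancy, $\RHom_R(-,R)$ exchanges $M$ and $M'$ and preserves $\Lambda$. So all three are maximal Cohen--Macaulay $R$-modules. In particular $M$ has a projective resolution $0\to F_1\to F_0\to M\to0$ over~$A$.

The functor $\sH_f^{-1}$ corresponds to $-\Lot_\Lambda B$ for the complex of bimodules $B=\RHom(\cV,\sH_f^{-1}\cV)$. From \eqref{eq.inverse} we get a triangle
\[ \Lambda[1]\to M\Lot_AM'\to B. \]
The middle term is computed by the map $F_1\otimes_AM'\to F_0\otimes_AM'$ of maximal Cohen--Macaulay $R$-modules. Let $N$ be its kernel. Away from $\Sigma$ the complex $B$ is concentrated in degree zero, so $\Lambda\to N$ is an isomorphism there. Both modules have depth at least $2$ at primes in $\Sigma$. Hence $\Lambda\cong N$, and $B\cong M\otimes_RM'$ as bimodules.

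We now have an exact sequence
\[ 0\to\Lambda\to F_1\otimes_AM'\to F_0\otimes_AM'\to B\to0. \]
So $\operatorname{depth}B_{\mathfrak p}\ge\operatorname{ht}\mathfrak p-2\ge1$ for $\mathfrak p\in\Sigma$. Multiplication $B\to\Lambda e\Lambda$ is surjective with kernel supported on $\Sigma$, and is therefore an isomorphism. Passing to right adjoints gives the claim.
\end{proof}

\begin{rem}
The global twist of~\cite{DW2} fixes $\cO_{\tX}$, and its value on a skyscraper sheaf is computed over a chart. So when $f$ is an isomorphism outside codimension $3$ in $X$, it agrees with $\sH_f$ by Lemma~\ref{lem.unique}.
\end{rem}

\section{Detecting hypersurfaces}

We use the following standard fact: a local ring whose residue field has bounded Betti numbers $\beta_j$ is regular or a hypersurface. Indeed, by~\cite[Section~7.1]{Avr} the series $\sum\beta_jt^j$ is coefficientwise at least $(1-t^2)^{-c}$, where $c$ is the number of relations in a minimal Cohen presentation.

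\begin{proof}[Proof of Theorem~\ref{thm.E}]
Theorem~\ref{thm.C}(2) shows that (i) implies (ii), with $m=2$. Assume (ii). Take $x\in X$ and $p\in f^{-1}(x)$, and define $K_p$ by \eqref{eq.Kp}. Applying $\Phi$ gives a second triangle
\begin{equation}\label{eq.PhiKp}
f^*\cO_x\to\Phi\cO_p\to K_p[-m].
\end{equation}

Put $b_j(E)=\dim\Ext^j(E,\cO_p)$. By adjunction, $b_j(f^*\cO_x)$ is the $j$th Betti number $\beta_j$ of the residue field of $\cO_{X,x}$. As $\tX$ is smooth, $b_j(\cO_p)=b_j(\Phi\cO_p)=0$ for $j\gg0$. So \eqref{eq.Kp} and \eqref{eq.PhiKp} give
\[ \beta_j=b_{j+1}(K_p)\qquad\text{and}\qquad\beta_j=b_{j+1+m}(K_p) \]
for $j\gg0$. The sequence $\beta_j$ is thus eventually periodic, and so bounded. Hence $X$ has hypersurface singularities, and in particular is Gorenstein.

For crepancy, note from \eqref{eq.PhiKp} that $\Phi\cO_p$ is supported on $f^{-1}(x)$. Suppose that it vanished at a point $p'\ne p$ of this fibre. The two triangles would then give $K_p\cong K_p[-m]$ at $p'$. This is impossible, since $K_p$ is nonzero there and bounded above. So the support of $\Phi\cO_p$ contains every curve in the fibre.

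Let $d=\dim\tX$. As $\Phi\cO_p$ has proper support, Serre duality gives
\[
\Hom(\Phi G,\Phi\cO_p\otimes\omega_{\tX}[d])\cong\Hom(\cO_p,G)^*\cong\Hom(\Phi G,\Phi\cO_p[d])
\]
naturally in $G\in\D(\tX)$. Therefore $\Phi\cO_p\otimes\omega_{\tX}\cong\Phi\cO_p$. Given an integral curve in the fibre, choose a cohomology sheaf of $\Phi\cO_p$ whose support contains it. Pull this sheaf back to the normalization of the curve and remove torsion. The result is a nonzero vector bundle invariant under tensoring by $\omega_{\tX}$, so $\omega_{\tX}$ has degree zero on the curve.

Thus the exceptional divisor $K_{\tX}-f^*K_X$ is numerically trivial over $X$. It vanishes by the negativity lemma~\cite[Lemma~3.39]{KM}.
\end{proof}

\section{Contractions without symmetries}

\subsection{The examples}
Let $Y\subset\PP^{n-1}$ be a smooth hypersurface of degree $e$, and fix an integer $l$, in one of the following cases.
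\begin{enumerate}
\item $n=3$, $e=2$ and $l=2$.
\item $n\ge5$, $e=n-2$ and $l=1$.
\end{enumerate}
In both cases $l(n-e)=2$. Let $A=\bigoplus_jA_j$ be the homogeneous coordinate ring of $Y$, and $V=\Spec A$ the affine cone. It is singular at its vertex. Put
\[
\tX=\Spec_{\PP^1}\bigoplus_{j\ge0}\cO(lj)\otimes A_j,\qquad
R=\Gamma(\cO_{\tX})=\bigoplus_{j\ge0}H^0(\PP^1,\cO(lj))\otimes A_j,
\]
and $X=\Spec R$. The projection $\pi\colon\tX\to\PP^1$ is a locally trivial bundle with fibre $V$. We identify $\PP^1$ with the section $C$ of vertices. The variety $X$ is the cone over $\PP^1\times Y$ for the polarization $\cO(l,1)$. The natural map $f\colon\tX\to X$ is projective, contracts $C$ to the vertex $o$, and is an isomorphism elsewhere.

\begin{lem}\label{lem.geometry}
The varieties $\tX$ and $X$ are canonical and Gorenstein of dimension $n$, and $f$ is a crepant acyclic contraction. In case \textup{(1)}, $\tX$ is toric with transversal $A_1$ singularities along $C$. In case \textup{(2)}, it is terminal and locally factorial.
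\end{lem}

\begin{proof}
Acyclicity holds because $H^1(\PP^1,\cO(lj))=0$ for $j\ge0$. The scheme $\tX$ is cut out of the total space of $\cO(-l)^{\oplus n}$ by a section of the pullback of $\cO(-le)$. So $\omega_{\tX}\cong\pi^*\cO(ln-le-2)$ is trivial. By duality the dualizing complex of $X$ is $f_*\omega_{\tX}[n]\cong\cO_X[n]$. Hence $X$ is Gorenstein and $f$ is crepant.

Blowing up $C$ resolves $\tX$, with discrepancy $n-1-e$. This is $0$ in case (1) and $1$ in case (2). In case (1), $\tX$ is the quotient of the total space of $\cO(-1)^{\oplus2}$ by $\pm1$. In case (2), it is a local complete intersection which is regular in codimension $3$, hence locally factorial~\cite[Expos\'e~XI, Corollaire~3.14]{SGA}.
\end{proof}

In case (1) we have $Y\cong\PP^1$, and $X$ is the cone over $\PP^1\times\PP^1$ for $\cO(2,2)$. Let $\tau$ be the involution of $X$ which swaps the factors.

\begin{lem}\label{lem.lift}
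Let $\sigma$ be an automorphism of $X$. In case \textup{(2)}, $\sigma$ lifts to $\tX$. In case \textup{(1)}, either $\sigma$ or $\tau\sigma$ lifts.
\end{lem}

\begin{proof}
The automorphism fixes the only singular point $o$. So it lifts to the blowup $\hat X$ of $o$, and acts on the exceptional divisor $\PP^1\times Y$. The birational morphism $\hat X\to\tX$ contracts exactly the fibres of $\PP^1\times Y\to\PP^1$, and $\tX$ is normal. Hence $\sigma$ lifts to $\tX$ if it preserves this fibration. In case (2) it does, because $\Pic Y=\mathbb Z$ and $\dim Y\ge3$ force every map $Y\to\PP^1$ to be constant. In case (1) it preserves or swaps the two rulings.
\end{proof}

\subsection{A vanishing lemma}
A section $s\in H^0(\PP^1,\cO(l))$ gives a ring map $A\to R$, sending $a\in A_j$ to $s^j\otimes a$. Let $\rho_s\colon X\to V$ be the corresponding morphism. It has two properties.
\begin{itemize}
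\item Over $U=\{s\ne0\}$, the map $\rho_sf$ is the projection for a trivialization $\pi^{-1}(U)\cong U\times V$. In particular it is flat there.
\item $\rho_s$ maps the line of $X$ over $(q,y)\in\PP^1\times Y$ into the line $\ell_y\subset V$ over $y$. If $s(q)=0$, it maps this line to the vertex.
\end{itemize}

For $G\in\D(\tX)$, write $\operatorname{Ann}G$ for the kernel of $R\to\End G$.

\begin{lem}\label{lem.key}
Let $G$ be a perfect complex on $\tX$ with $\Ext^{<0}(G,G)=0$. Suppose that $\rho_s$ maps the subscheme of $X$ defined by $\operatorname{Ann}G$ into a line $\ell_y$. Then $G$ vanishes at every point $p\in C$ with $s(p)\neq0$.
\end{lem}

\begin{proof}
Represent $G$ by a bounded below complex $I$ of injective sheaves. The dg $R$-algebra $\mathcal E=\tau_{\le0}\Hom^\bullet(I,I)$ acts on the stalk $I_p$. By hypothesis the map $\mathcal E\to H^0(\mathcal E)=\End G$ is a quasi-isomorphism, so restriction of scalars along it is an equivalence of derived categories. Thus $I_p$ is quasi-isomorphic over $\mathcal E$, and hence over $R$, to a complex $N$ of $\End G$-modules.

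Regard these as complexes of $A$-modules using $\rho_s$. Let $B\cong k[t]$ be the quotient of $A$ defining $\ell_y$, and let $k$ be the residue field at the vertex. By hypothesis $A\to\End G$ factors through $B$, so $N$ is a complex of $B$-modules. As $B$ is hereditary, the complex of $B$-modules $B\Lot_Ak$ is the sum of its shifted cohomology modules. These are sums of copies of $k$. Writing $c_j=\dim\Tor^A_j(B,k)$, we find
\begin{equation}\label{eq.unbounded}
G_p\Lot_Ak\;\cong\;N\Lot_B(B\Lot_Ak)\;\cong\;\bigoplus_{j\ge0}(N\Lot_Bk)^{\oplus c_j}[j].
\end{equation}
Infinitely many $c_j$ are nonzero. Otherwise $B$, and so also $k=B/tB$, would have finite projective dimension at the vertex, which is a singular point of $V$. Therefore \eqref{eq.unbounded} is either zero or unbounded.

But $G_p$ is perfect over $\cO_{\tX,p}$, which is flat over $A$. So \eqref{eq.unbounded} is bounded, and hence zero. It is the derived restriction of $G_p$ to $\cO_{C,p}$, so $G_p=0$ by Nakayama's lemma.
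\end{proof}

\subsection{Proof of Theorem~\ref{thm.F}}
By Lemma~\ref{lem.geometry}, it remains to show that any derived symmetry $\Phi$ of $\tX$ is standard. As in~\cite{BO}, we do this by showing that it preserves skyscraper sheaves.

Let $\cP$ be the kernel of $\Phi$. Convolution with $\cP$ on the left and on the right gives two algebra isomorphisms from $R=\End\cO_\Delta$ to $\End\cP$. Comparing them gives a $k$-algebra automorphism $\sigma$ of $R$ with
\[ \Phi(r\cdot\id_E)=\sigma(r)\cdot\id_{\Phi E}\qquad\text{for all }r\in R\text{ and }E\in\Dqc(\tX). \]
In particular $\operatorname{Ann}\Phi E=\sigma(\operatorname{Ann}E)$. By Lemma~\ref{lem.lift}, after composing $\Phi$ with an automorphism of $\tX$ we may assume that $\sigma=\id$, or that we are in case (1) and $\sigma=\tau^*$.

For $q\in C$, the fibre $V_q=\pi^{-1}(q)$ is a Cartier divisor, so $\cO_{V_q}$ is perfect. Its annihilator is the ideal $J_q$ of the reduced cone over $\{q\}\times Y$. Hence $G^q=\Phi\cO_{V_q}$ is perfect, has no negative self-extensions, and has annihilator $\sigma(J_q)$.

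Suppose that $\sigma=\tau^*$. Then $\sigma(J_q)$ defines the reduced cone over $\PP^1\times\{y\}$ for some $y\in Y$. Every $\rho_s$ maps this cone into $\ell_y$. By Lemma~\ref{lem.key}, $G^q$ vanishes along all of $C$. As $f$ is proper, some $r\in R$ with $r(o)\neq0$ vanishes on the support of $G^q$. A power of $r$ then annihilates $G^q$, so it lies in $\sigma(J_q)$. This is absurd, since the cone contains $o$.

So $\sigma=\id$. Choose $s$ vanishing only at $q$. Then $\rho_s$ maps the cone defined by $J_q$ to the vertex, and Lemma~\ref{lem.key} gives
\begin{equation}\label{eq.support}
\operatorname{Supp}G^q\cap C\subset\{q\}.
\end{equation}

I claim that $\Phi\cO_p$ is supported at $p$, for every $p\in\tX$. It is annihilated by the maximal ideal of $f(p)$, so it is supported on the fibre of $f$ through $p$. This proves the claim for $p\notin C$. Let $p=q\in C$. As $V_q$ is affine, $\cO_q$ lies in the localizing subcategory generated by $\cO_{V_q}$. So $\Phi\cO_q$ lies in the localizing subcategory generated by $G^q$, and its support is contained in that of $G^q$. The claim follows from \eqref{eq.support}.

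The cohomology sheaves of $\Phi\cO_p$ thus have finite length and are supported at $p$, so there is a nonzero map from the top one to the bottom one. Since $\Ext^{<0}(\Phi\cO_p,\Phi\cO_p)=0$, there is only one such sheaf. Its endomorphism ring is $k$, so it is $\cO_p$. Hence $\Phi\cO_p\cong\cO_p[m_p]$ for some integer $m_p$.

Now $\Phi\cO_{\tX}$ is a perfect complex with one-dimensional fibres on a connected scheme. It is therefore a shift of a line bundle, and $m_p$ is constant. After a shift, Lemma~\ref{lem.rigid} shows that $\Phi$ is tensoring by a line bundle. \qed

\begin{rem}
In case (1), the contraction $\tau f\colon\tX\to X$ is the flop of $f$. The exclusion of $\sigma=\tau^*$ shows that no Fourier--Mukai equivalence between the two sides of this flop is linear over $R$. Both sides are Gorenstein with only transversal $A_1$ singularities. This contrasts with the theorem of Bridgeland and Chen~\cite{Bri,Che} for Gorenstein terminal 3-folds.
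\end{rem}

\end{document}
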